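\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Separating Fourier and Schur multipliers: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a unimodular locally compact group and let $1\leq p<\infty$.
Arhancet, Kriegler, Le Merdy and Zadeh showed that the symbols of the
separating Fourier multipliers on $L^p(VN(G))$ are exactly the scalar
multiples of continuous characters. We give a short proof which needs no
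structure theory of separating maps. The symbol, regarded as a functional
$\omega$ on $L^1(G)$, satisfies $\omega(f)\omega(f*f*f)=\omega(f*f)^2$ for
self-adjoint $f$, and this identity alone forces the conclusion. The proof
also applies to $VN(G)$ for an arbitrary locally compact group, a case left
open by these authors. Finally, we obtain their description of separating
Schur multipliers by testing on rank one operators.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification:} Primary 46L51, secondary
43A20, 46B04.

\smallskip
\noindent
{\it Key words:} separating maps, Fourier multipliers, Schur multipliers,
group algebras, characters.

\section{Introduction}

Let $\Gamma$ be an abelian locally compact group and let $1\leq p<\infty$,
$p\neq 2$. By the work of Parrott \cite{Par} and Strichartz \cite{St}, the
only isometric Fourier multipliers on $L^p(\Gamma)$ are the translations, up
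to constants of modulus one.

Arhancet, Kriegler, Le Merdy and Zadeh \cite{AKLZ} derived a noncommutative
version of this result from a theorem on separating maps, that is, bounded
maps which preserve the relation $a^*b=ab^*=0$. Let $G$ be a unimodular
locally compact group, let $1\leq p<\infty$ and let $\phi\in L^\infty(G)$.
Their theorem \cite[Theorem 3.7 and Corollary 3.13]{AKLZ} says that the
Fourier multiplier
$$
M_\phi\colon\lambda(f)\longmapsto\lambda(\phi f)
$$
is bounded and separating on $L^p(VN(G))$ precisely when $\phi$ agrees
locally almost everywhere with a multiple of a continuous character. More
recently, Kriegler, Le Merdy and Zadeh \cite{KLZ} described the positive onto
isometric Fourier multipliers for $p\neq2$ without assuming unimodularity.
For general separating multipliers, the proof in \cite{AKLZ} is the only one
we know of.

That proof starts with a reduction to $p=2$ and with the Yeadon type
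factorization $M_\phi=wBJ$ of \cite{HRW,LZ}, where $J$ is a normal Jordan
$*$-homomorphism. St{\o}rmer's decomposition of $J$ is used to show that a
non-zero $M_\phi$ has dense range, so that $w$ is unitary. The regularity of
measurable positive definite functions then gives continuous representatives
of $\phi$ on compact sets, and $J(\lambda(s))$ is computed through strong
operator limits. A further argument removes the assumption that $G$ is
$\sigma$-compact.

The purpose of this note is to give a proof in which none of these steps
occurs. By the spectral theorem, if $T$ is separating and $a$ is
self-adjoint, then $T(a^j)^*T(a^k)$ depends only on $j+k$. For $T=M_\phi$ and
$a=\lambda(f)$, this is a statement about integrable functions on $G$, which
we integrate. The outcome is the scalar identity
$$
\omega(f)\,\omega(f*f*f)=\omega(f*f)^2,
\qquad\hbox{where}\quad\omega(f)=\int_G\phi f.
$$
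From there on the von Neumann algebra plays no role. Comparing one
coefficient in two polynomials shows that $\omega$ is a multiple of a
functional which preserves squares. This gives both the continuity and the
multiplicativity of the normalized symbol. All exponents are handled at once,
and no countability assumption on $G$ is needed. The argument also covers
$p=\infty$ for non-unimodular $G$, which answers the question in
\cite[Remark 3.18]{AKLZ}.

Two of the ingredients are old. Approximation by combinations of spectral
projections is the usual first step in the study of disjointness preserving
maps, see \cite{LZ,Wolff,Yeadon}. The multiplicativity of scalar valued
Jordan homomorphisms is classical \cite{JR,Zel}, and the corresponding
functional equation (\ref{3Cauchy}) is solved in \cite{Ste}. We prove what we
need of both. The contribution of this note is the scalar identity which
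connects them.

Section 2 contains the spectral lemma and Section 3 the proof of the main
theorem. Section 4, which is independent of these, gives a direct proof of
the companion result \cite[Theorem 5.1]{AKLZ} on Schur multipliers.

\section{Preliminaries on separating operators}

Let $\M$ be a von Neumann algebra and set $L^\infty(\M)=\M$. Whenever
$p<\infty$, we assume that $\M$ carries a normal semifinite faithful trace
$\tau$, and $L^p(\M)$ is the space of $\tau$-measurable operators $x$ with
$\norm{x}_p=\tau(|x|^p)^{1/p}<\infty$. We will use H\"older's inequality
\begin{equation}\label{2Holder}
\norm{x^*y}_{p/2}\leq\norm{x}_p\norm{y}_p,\qquad x,y\in L^p(\M),
\end{equation}
where $\norm{\cdot}_{p/2}$ is a quasi-norm if $p<2$. See \cite{FK,PX} for
this background.

Two elements $a,b\in L^p(\M)$ are called disjoint when $a^*b=ab^*=0$. A
bounded operator on $L^p(\M)$ is called separating when it takes disjoint
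pairs to disjoint pairs.

\begin{lemma}\label{2Powers}
Let $1\leq p\leq\infty$, let $T\colon L^p(\M)\to L^p(\M)$ be separating and
let $a\in\M\cap L^p(\M)$ be self-adjoint. Then for integers $j,k\geq1$, the
product $T(a^j)^*T(a^k)$ depends only on $j+k$.
\end{lemma}

\begin{proof}
Let $a_n=h_n(a)$, where $h_n(r)={\rm sgn}(r)\lfloor n|r|\rfloor/n$. Since $a$
is bounded, $a_n$ is a finite sum $\sum_l r_lq_l$, where the $r_l$ are
non-zero real numbers and the $q_l$ are pairwise orthogonal spectral
projections of $a$. These satisfy $q_l\leq n|a|$, so they are pairwise
disjoint elements of $L^p(\M)$. Hence
\begin{equation}\label{2Step}
T(a_n^j)^*T(a_n^k)=\sum_l r_l^{\,j+k}\,T(q_l)^*T(q_l),
\end{equation}
which depends only on $j+k$. By functional calculus,
$$
|a^k-a_n^k|\leq k\norm{a}_\infty^{k-1}\min(|a|,1/n).
$$
Thus $a_n^k\to a^k$ in $L^p(\M)$ for every $k\geq 1$. (For $p<\infty$, use
dominated convergence for the measure $E\mapsto\tau(\chi_E(a))$ on $\Rdb$.)
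By (\ref{2Holder}), the left side of (\ref{2Step}) therefore tends to
$T(a^j)^*T(a^k)$ in $L^{p/2}(\M)$.
\end{proof}

\section{A direct characterization of separating Fourier multipliers}

Let $G$ be a locally compact group with unit $e$, left Haar measure $ds$ and
modular function $\Delta$. We recall some basic facts, for which we refer to
\cite[Chapters 2 and 3]{F}.

The space $L^1(G)$ is a Banach $*$-algebra for convolution and the involution
$f^*(s)=\Delta(s)^{-1}\overline{f(s^{-1})}$. {\it In this section, $f^k$
denotes the $k$-th convolution power of $f\in L^1(G)$.} We have
\begin{equation}\label{3Int}
\int_G f^**g=\overline{\Bigl(\int_G f\Bigr)}\,\Bigl(\int_G g\Bigr),
\qquad f,g\in L^1(G).
\end{equation}
This algebra has a bounded two-sided approximate identity $(u_i)_i$. Passing
to $(u_i+u_i^*)/2$, we may take it self-adjoint. For $g\in L^1(G)$, the
translates $\delta_s*g$ and $g*\delta_s$ are bounded continuous
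$L^1(G)$-valued functions of $s$, and
\begin{equation}\label{3Conv}
f*g+g*f=\int_G f(s)\,(\delta_s*g+g*\delta_s)\,ds,\qquad f\in L^1(G).
\end{equation}
Functions in $L^\infty(G)$ are identified when they agree locally almost
everywhere, so that $L^\infty(G)=L^1(G)^*$. For $\sigma$-compact $G$, this is
the same as agreeing almost everywhere.

The left regular representation $\lambda(f)\xi=f*\xi$ is an injective
$*$-homomorphism from $L^1(G)$ into $B(L^2(G))$, and its range generates the
von Neumann algebra $VN(G)$. When $G$ is unimodular, $L^p(VN(G))$ is defined
by means of the Plancherel trace \cite[Section VII.3]{Tak}. This trace is
given, for $x\in VN(G)$, by
\begin{equation}\label{3Trace}
\tau_G(x^*x)=
\begin{cases}
\norm{f}_2^2&\hbox{if $f\in L^2(G)$ and $x\xi=f*\xi$ for all $\xi\in C_c(G)$,}\\
\infty&\hbox{if there is no such $f$.}
\end{cases}
\end{equation}

Let $\A$ be the linear span of $\{f*g:f,g\in C_c(G)\}$, a dense
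$*$-subalgebra of $L^1(G)$. Then $\lambda(\A)$ is weak$^*$-dense in $VN(G)$.
For unimodular $G$ and $1\leq p<\infty$, it is also a dense subspace of
$L^p(VN(G))$, see \cite{Daws,Eym}. We use the same notion of multiplier as
\cite{AKLZ}.

\begin{definition}
Let $\phi\in L^\infty(G)$. We call $M_\phi$ a bounded Fourier multiplier on
$L^p(VN(G))$ if the formula
$$
M_\phi(\lambda(f))=\lambda(\phi f),\qquad f\in\A,
$$
defines a map which extends to a bounded operator on $L^p(VN(G))$. For
$p=\infty$, the extension is required to be weak$^*$-continuous.
\end{definition}

By a character we mean a homomorphism from $G$ into the unit circle $\Tdb$.
For $p<\infty$, the next statement is
\cite[Theorem 3.7 and Corollary 3.13]{AKLZ}.

\begin{theorem}\label{3Main}
Let $G$ be a locally compact group, let $1\leq p\leq\infty$ and let
$\phi\in L^\infty(G)$. If $p<\infty$, assume that $G$ is unimodular. Then the
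two conditions below are equivalent.
\begin{itemize}
\item[(i)] $M_\phi$ is a bounded and separating Fourier multiplier on
$L^p(VN(G))$.
\item[(ii)] We have $\phi=c\psi$ locally almost everywhere, for some
$c\in\Cdb$ and some continuous character $\psi\colon G\to\Tdb$.
\end{itemize}
\end{theorem}

We first prove a lemma which concerns $L^1(G)$ only.

\begin{lemma}\label{3Scalar}
Let $\omega$ be a bounded linear functional on $L^1(G)$ such that
\begin{equation}\label{3Key}
\omega(f)\,\omega(f^3)=\omega(f^2)^2
\end{equation}
for all self-adjoint $f\in L^1(G)$. Then there are $c\in\Cdb$ and a
continuous character $\psi$ such that $\omega(f)=c\int_G\psi f$ for all
$f\in L^1(G)$.
\end{lemma}

\begin{proof}
We may suppose that $\omega\neq0$. Let $(u_i)_i$ be a bounded self-adjoint
approximate identity. After passing to a subnet, the limits
$c_k=\lim_i\omega(u_i^k)$ exist for $k=1,2,3$.

Let $f=f^*$, put $m_k=\omega(f^k)$ and apply (\ref{3Key}) to $f+ru_i$, with
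$r\in\Rdb$. A product of $j\geq1$ factors $f$ and a fixed number of factors
$u_i$, in any order, tends to $f^j$ in norm. So in the limit we get
$$
(m_1+c_1r)(m_3+3m_2r+3m_1r^2+c_3r^3)=(m_2+2m_1r+c_2r^2)^2.
$$
The coefficients of $r^2$ give $3m_1^2+3c_1m_2=4m_1^2+2c_2m_2$. That is,
$$
\omega(f)^2=c\,\omega(f^2),
$$
where $c=3c_1-2c_2$ does not depend on $f$. The self-adjoint elements span
$L^1(G)$ and $\omega\neq0$, so $c\neq0$. Replacing $\omega$ by $\omega/c$, we
may suppose that $c=1$. Polarization now gives
\begin{equation}\label{3Jordan}
\omega(f*g+g*f)=2\,\omega(f)\,\omega(g)
\end{equation}
for self-adjoint $f,g$, and hence for all $f,g\in L^1(G)$ by bilinearity.

Choose $g_0\in L^1(G)$ with $\omega(g_0)=1$, and define a bounded continuous
function on $G$ by
$$
\psi(s)=\tfrac12\,\omega(\delta_s*g_0+g_0*\delta_s).
$$
By (\ref{3Conv}) and (\ref{3Jordan}), $\int_G\psi f=\omega(f)$ for all
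$f\in L^1(G)$. In particular $\psi\neq0$, and (\ref{3Jordan}) reads
$$
\int_G\int_G\bigl(\psi(st)+\psi(ts)-2\psi(s)\psi(t)\bigr)f(s)g(t)\,ds\,dt=0,
\qquad f,g\in C_c(G).
$$
By continuity,
\begin{equation}\label{3Cauchy}
\psi(st)+\psi(ts)=2\,\psi(s)\psi(t),\qquad s,t\in G.
\end{equation}
Taking successively $t=e$, $t=s$ and $t=s^{-1}$, we find
$$
\psi(e)=1,\qquad\psi(s^2)=\psi(s)^2,\qquad\psi(s)\psi(s^{-1})=1.
$$
The second relation gives $\norm{\psi}_\infty^2\leq\norm{\psi}_\infty$, so
$|\psi|\leq1$. The third then gives $|\psi|=1$. Thus (\ref{3Cauchy}) says
that the point $\psi(s)\psi(t)$ of $\Tdb$ is the midpoint of the points
$\psi(st)$ and $\psi(ts)$ of $\Tdb$. The three points must coincide, so
$\psi$ is a character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3Main}]
\

\noindent
\underline{$(ii)\Rightarrow(i)$:} It suffices to treat $\phi=\psi$. Let $U$
be the unitary operator of multiplication by $\psi$ on $L^2(G)$, and set
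$\theta(x)=UxU^*$. For $f$ in $L^1(G)$ or in $L^2(G)$, we have
$$
U(f*U^*\xi)=(\psi f)*\xi,\qquad\xi\in C_c(G).
$$
For $f\in L^1(G)$, this says that $\theta(\lambda(f))=\lambda(\psi f)$, so
$\theta$ is a normal $*$-automorphism of $VN(G)$ extending $M_\psi$. For
$f\in L^2(G)$, it says that $x$ is convolution by $f$ if and only if
$\theta(x)$ is convolution by $\psi f$. By (\ref{3Trace}), $\theta$ therefore
preserves $\tau_G$ when $G$ is unimodular. In all cases, $x\mapsto UxU^*$ is
an onto isometry of $L^p(VN(G))$ extending $M_\psi$. It is separating because
conjugation by $U$ respects products and adjoints.

\smallskip
\noindent
\underline{$(i)\Rightarrow(ii)$:} Let $\omega(f)=\int_G\phi f$ for
$f\in L^1(G)$. Fix a self-adjoint $f\in\A$, and put $a=\lambda(f)$ and
$m_k=\omega(f^k)$. Since $f^k\in\A$ and $a^k=\lambda(f^k)$, we have
$$
M_\phi(a^j)^*M_\phi(a^k)=\lambda\bigl((\phi f^j)^**(\phi f^k)\bigr),
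\qquad j,k\geq1.
$$
By Lemma \ref{2Powers} and the injectivity of $\lambda$, the element
$(\phi f^j)^**(\phi f^k)$ of $L^1(G)$ depends only on $j+k$. So does its
integral, which equals $\overline{m_j}\,m_k$ by (\ref{3Int}). In particular,
$$
\overline{m_1}\,m_2=\overline{m_2}\,m_1
\qquad\hbox{and}\qquad
\overline{m_1}\,m_3=\overline{m_2}\,m_2.
$$
If $m_1=0$, then $m_2=0$. Otherwise, we cancel $\overline{m_1}$ in
$\overline{m_1}\,m_1m_3=m_1\overline{m_2}\,m_2=\overline{m_1}\,m_2^2$. In
both cases $m_1m_3=m_2^2$.

Thus (\ref{3Key}) holds for the self-adjoint elements of $\A$, and by density
for those of $L^1(G)$. By Lemma \ref{3Scalar}, $\phi=c\psi$ in
$L^\infty(G)=L^1(G)^*$, which is (ii).
\end{proof}

The noncommutative Parrott--Strichartz theorem now follows as in
\cite[Corollary 3.15]{AKLZ}.

\begin{corollary}
Let $G$ be unimodular, let $1\leq p<\infty$ with $p\neq2$, and let
$\phi\in L^\infty(G)$. Then $M_\phi$ is an isometric Fourier multiplier on
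$L^p(VN(G))$ if and only if $\phi=c\psi$ locally almost everywhere, with
$c\in\Tdb$ and $\psi$ a continuous character.
\end{corollary}

\begin{proof}
For such $p$, every linear isometry of a tracial $L^p$-space is separating,
by Yeadon's theorem \cite{Yeadon} (see also \cite{LZ}). It remains to apply
Theorem \ref{3Main} and to recall from its proof that $M_\psi$ is an
isometry.
\end{proof}

\begin{remark}
The functional $\lambda(f)\mapsto\int_Gf$ is bounded for the norm of $VN(G)$
only when $G$ is amenable. This does not affect the proof. The spectral
approximation is completed in Lemma \ref{2Powers}, and we integrate only the
resulting exact equalities between elements of $L^1(G)$.
\end{remark}

\section{A direct characterization of separating Schur multipliers}

Let $(\Omega,\mu)$ be a non-zero $\sigma$-finite measure space. For
$f\in L^2(\Omega^2)$, write $S_f$ for the Hilbert--Schmidt operator on
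$L^2(\Omega)$ with kernel $f$. For $g\in L^\infty(\Omega)$, write $D_g$ for
the operator of multiplication by $g$. The Schur multiplier with symbol
$\phi\in L^\infty(\Omega^2)$ is the map $T_\phi(S_f)=S_{\phi f}$. It is called
bounded on the Schatten class $S^p=S^p(L^2(\Omega))$ if its restriction to
$S^p\cap S^2$ has a bounded extension $S^p\to S^p$.

The following result is \cite[Theorem 5.1]{AKLZ}. It was proved there from
the Yeadon type factorization and the structure of normal Jordan
$*$-homomorphisms of $B(L^2(\Omega))$.

\begin{theorem}
For $1\leq p<\infty$ and $\phi\in L^\infty(\Omega^2)$, the three conditions
below are equivalent.
\begin{itemize}
\item[(i)] $T_\phi$ is bounded and separating on $S^p$.
\item[(ii)] We have $\phi(s,t)=c\,\alpha(s)\beta(t)$ almost everywhere, for
some $c\in\Cdb$ and some unitaries $\alpha,\beta\in L^\infty(\Omega)$.
\item[(iii)] We have $T_\phi(x)=c\,D_\alpha xD_\beta$ on $S^2$, for some
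$c\in\Cdb$ and some unitaries $\alpha,\beta\in L^\infty(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
\

\noindent
\underline{$(ii)\Rightarrow(iii)\Rightarrow(i)$:} The kernel of
$D_\alpha S_fD_\beta$ is $\alpha(s)f(s,t)\beta(t)$. Moreover, multiplication
by unitaries on the left and on the right preserves both the $S^p$-norm and
disjointness.

\smallskip
\noindent
\underline{$(i)\Rightarrow(ii)$:} We may suppose that $\phi\neq0$. We may
also suppose that $\mu(\Omega)=1$. Indeed, let $w>0$ have integral $1$.
Conjugation by the unitary $h\mapsto w^{1/2}h$ from $L^2(w\mu)$ onto
$L^2(\mu)$ multiplies kernels by $w(s)^{1/2}w(t)^{1/2}$, so it intertwines
the two Schur multipliers with symbol $\phi$. If every measurable set has
measure $0$ or $1$, then $\phi$ is almost everywhere constant and (ii) holds.
So we may fix a set $E$ with $0<\mu(E)<1$.

Let $g,h\in L^\infty(\Omega)$ have integral zero. The operators with kernels
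$1$ and $g(s)h(t)$ have rank at most one and are disjoint. Hence their images
$S_\phi$ and $D_gS_\phi D_h$ are disjoint, that is,
$$
S_\phi^*D_gS_\phi D_h=0
\qquad\hbox{and}\qquad
D_gS_\phi D_hS_\phi^*=0.
$$
In the first relation take $h=\chi_E-\mu(E)$, for which $D_h$ is invertible.
This gives $S_\phi^*D_gS_\phi=0$ whenever $\int g=0$. Consequently,
$$
S_\phi^*D_gS_\phi=\Bigl(\int_\Omega g\Bigr)S_\phi^*S_\phi,
\qquad g\in L^\infty(\Omega).
$$
Let $K$ be the kernel of $S_\phi^*S_\phi$. Comparing kernels, we see that the
function $\overline{\phi(s,t)}\phi(s,t')-K(t,t')$ has integral zero against
every product $g(s)k(t,t')$ of bounded measurable functions. These products
span a dense subspace of $L^2(\Omega^3)$, so
\begin{equation}\label{4Kernel}
\overline{\phi(s,t)}\,\phi(s,t')=K(t,t')
\qquad\hbox{for a.e. }(s,t,t')\in\Omega^3.
\end{equation}

Put $\rho(s)=\int_\Omega|\phi(s,t)|\,d\mu(t)$. Taking moduli in
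(\ref{4Kernel}) and integrating, first in $t'$ and then in $t$, we obtain
$$
|\phi(s,t)|\,\rho(s)=\int_\Omega|K(t,t')|\,d\mu(t')
\qquad\hbox{and}\qquad
\rho(s)^2=\int_{\Omega^2}|K|
$$
almost everywhere. Thus $\rho$ is a constant $c$, which is positive because
$\phi\neq0$, and $|\phi(s,t)|$ is almost everywhere a function of $t$ alone.
The second disjointness relation shows in the same way that it is a function
of $s$ alone. Hence $|\phi|=c$ almost everywhere.

By Fubini's theorem, there is $t_0\in\Omega$ such that $|\phi(s,t_0)|=c$ for
a.e. $s$ and $\overline{\phi(s,t_0)}\phi(s,t)=K(t_0,t)$ for a.e. $(s,t)$.
Then $\alpha=c^{-1}\phi(\,\cdot\,,t_0)$ and $\beta=c^{-2}K(t_0,\,\cdot\,)$
have modulus one and satisfy (ii).
\end{proof}

\end{document}
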